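\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\AAA{\mathcal A}
\newcommand\HH{\mathcal H}
\newcommand\PP{\mathcal P}
\newcommand\UU{\mathcal U}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\si{\sigma}

\begin{document}

\title[Positive Definite Functions and Atomic Bases]{Positive Definite Functions and Atomic Bases\\ for Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the atomic basis theorem from elements of a cluster algebra to arbitrary continuous functions. In finite type, a function which is defined near the point $(1,\dots,1)$ of one cluster and is positive definite in every cluster is a series of cluster monomials with non-negative coefficients. Whenever the $g$-vector fan is dense, we prove the same for functions on the totally positive part, with theta functions in place of cluster monomials.
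\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ02} is built from an initial \emph{cluster} $\{x_1,\dots,x_n\}$ of indeterminates and a skew-symmetrizable integer matrix $B=(b_{ij})$. Mutation in direction $k$ modifies $B$ and replaces $x_k$ by the element $x_k'$ given by
\begin{equation}\label{eq:exchange}
x_kx_k'=P:=\prod_{b_{ik}>0}x_i^{b_{ik}}+\prod_{b_{ik}<0}x_i^{-b_{ik}}.
\end{equation}
Iterating this operation yields all the clusters. Their elements, the \emph{cluster variables}, generate the coefficient-free cluster algebra $\AAA$. In any cluster, each cluster variable is a Laurent polynomial with non-negative integer coefficients \cite{FZ02,GHKK,LS}. \emph{We assume throughout that no column of $B$ is zero.} This excludes only direct factors of type $A_1$.

An element of $\AAA$ is \emph{positive} if it has non-negative Laurent coefficients in every cluster. A basis is \emph{atomic} if its non-negative combinations are exactly the positive elements \cite{SZ}. Gunawan and Musiker \cite{GM} showed combinatorially that the cluster monomials form such a basis in type~$D$. The same holds in every finite type \cite{Cer,CL,DT,FT}. In general, the theta functions of \cite{GHKK} are atomic for a larger collection of formal charts \cite{Man}. Cluster charts suffice when the $g$-vector fan is dense, which gives atomic bases for surfaces \cite{MQ} and for upper cluster algebras with principal coefficients and dense fan \cite{Dense}. In wild rank $2$ there is no atomic basis \cite{LLZ}.

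These results take for granted that the element being decomposed is a Laurent polynomial, or a formal series with integer exponents bounded on one side. We show that no assumption of this kind is needed. Each cluster identifies the totally positive part $X$ of $\operatorname{Spec}\AAA$ with $\R_{>0}^n$. A Laurent polynomial $f$ in that cluster has non-negative coefficients exactly when all the matrices
\begin{equation}\label{eq:matrix}
\big(f(\sqrt{p_ip_j})\big)_{1\le i,j\le r},\qquad p_1,\dots,p_r\in X,
\end{equation}
are positive semidefinite, the geometric mean being taken coordinatewise. This condition makes sense for any function. We call a continuous function \emph{positive definite} if it satisfies the condition in every cluster.

Our first result (Theorem~\ref{thm:integral}) holds in all types. Within one cluster, \eqref{eq:matrix} allows arbitrary real exponents, but the clusters together force the exponents to be integers. In finite type we deduce (Corollary~\ref{cor:finite}) that a positive definite function on any connected neighborhood of $(1,\dots,1)$ is a non-negative series of cluster monomials. The main theorem of \cite{GM} is the case where $\AAA$ has type $D$ and the function belongs to $\AAA$.

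Our main result (Theorem~\ref{thm:main}) applies to every cluster algebra with dense $g$-vector fan. It says that \emph{a continuous function $f$ on $X$ is positive definite if and only if}
\[
f=\sum_{a\in\Z^n}c_a\theta_a\qquad\text{\emph{with all }}c_a\ge0,
\]
\emph{where the $\theta_a$ are the theta functions, and that the $c_a$ are then unique.} We do not assume that $B$ has full rank or that the theta functions span the upper cluster algebra. The fan is dense in all affine types, including the type $\widetilde D$ singled out in \cite{GM}, and for all connected surfaces other than the closed ones with one puncture \cite{Yur20,Yur21}.

Section~\ref{sec:background} reviews positive definite functions and theta functions. Section~\ref{sec:integral} proves the integrality of exponents, and Section~\ref{sec:finite} treats finite type by an elementary argument. Section~\ref{sec:main} proves the main result and shows that no cluster can be left out of its hypothesis.

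\section{Background: positive definite functions and theta functions}\label{sec:background}

\subsection{Positive definite functions}
Let $X=\R_{>0}^n$, with the initial cluster as coordinates. By \eqref{eq:exchange}, every cluster $\bx$ gives a real-analytic bijection $X\to\R_{>0}^n$. The \emph{unit point} of $\bx$ is the point where all variables of $\bx$ equal $1$. We write $\N=\Z_{\ge0}$.

\begin{defin}[positive definite functions]
Let $D\subseteq X$ be open and connected. A continuous function $f\colon D\to\R$ is \emph{positive definite in $\bx$} if $D$ is covered by open boxes, in the coordinates $\bx$, such that \eqref{eq:matrix} is positive semidefinite whenever $p_1,\dots,p_r$ lie in one box. It is \emph{positive definite} if this holds for every cluster.
\end{defin}

\begin{theorem}[Bernstein--Widder theorem, \cite{Dev,Shu,Wid}]\label{thm:widder}
A continuous function $f$ on $D$ is positive definite in $\bx$ if and only if $f=\int_{\R^n}\bx^a\,d\mu(a)$ on $D$ for a positive measure $\mu$.
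\end{theorem}

The cited results give $\mu$ on each box. A positive measure is determined by its Laplace transform on any open set where that transform is finite, so one measure serves on all of $D$. We use this uniqueness property often.

\subsection{Theta functions}
Choose $s_i>0$ such that $(s_ib_{ij})$ is skew-symmetric. For $j\ge1$, let $\HH_j$ be the set of hyperplanes
\[
\Big\{m\in\R^n:\ \sum_i s_id_im_i=0\Big\},\qquad d\in\N^n,\quad 0<d_1+\dots+d_n\le j,
\]
and let $\HH=\bigcup_j\HH_j$. Note that $|\HH_j|\le(j+1)^n$.

\begin{defin}[limit chambers]
A \emph{limit chamber} is a sequence $\si=(\Delta_1\supseteq\Delta_2\supseteq\cdots)$ in which $\Delta_j$ is an open chamber of $\HH_j$. Write $\si\equiv_j\si'$ if $\Delta_j=\Delta_j'$. These relations make the set $\Sigma$ of limit chambers a compact metrizable space. We say that $\si$ \emph{touches} $m$ if $m\in\overline{\Delta_j}$ for all~$j$. A point on no hyperplane of $\HH$ determines one limit chamber. A point on exactly one hyperplane $H$ determines two, which we call \emph{adjacent along $H$}.
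\end{defin}

The $g$-vectors $g_1,\dots,g_n$ of a cluster $\bx$ form a basis of $\Z^n$ and span a cone $C_\bx$. The \emph{$g$-vector fan} consists of these cones and their faces. It is \emph{dense} if their union is dense in $\R^n$. A \emph{cluster point} is a point $Q$ in the interior of some $C_\bx$ and on no hyperplane of $\HH$. We also write $Q$ for its limit chamber.

We take theta functions with principal coefficients and set all the coefficients equal to one parameter $\tau$. The following facts are contained in \cite[Theorems 1.13, 3.5, 4.9, and Proposition 6.4 with its proof]{GHKK}; see \cite{Nak} for the translation into $g$-vectors.

\begin{theorem}[\cite{GHKK}]
For $a\in\Z^n$ and $\si\in\Sigma$ there are series
\[
\theta_a^\si\in z^a+\tau\,\N[z_1^{\pm1},\dots,z_n^{\pm1}][[\tau]],\qquad\theta_0^\si=1,
\]
with the following properties.
\begin{itemize}
\item[(T1)] If $\si\equiv_j\si'$, then $\theta_a^\si\equiv\theta_a^{\si'}$ modulo $\tau^{j+1}$.
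\item[(T2)] Let $\si^-,\si^+$ be adjacent along $H$, and let $\nu$ be the primitive integer normal of $H$ pointing toward $\si^-$. There is a series $G\in1+\tau\,\N[z^r:r\in H\cap\Z^n][[\tau]]$ such that the substitution $z^m\mapsto z^mG^{\nu\cdot m}$ takes each $\theta_a^{\si^-}$ to $\theta_a^{\si^+}$. On the $k$-th facet of the positive orthant, $G=1+\tau z^{b_k}$, where $b_k$ is the $k$-th column of $B$.
\item[(T3)] If $\si$ touches $m$, then the coefficient $[z^m]\theta_a^\si$ equals $\delta_{am}$.
\item[(T4)] We have $\theta_a^\si\theta_b^\si=\sum_c\alpha_{ab}^c\theta_c^\si$ with $\alpha_{ab}^c\in\N[[\tau]]$ independent of $\si$. A polynomial identity over $\Z[\tau]$ among the $\theta_a^\si$ which holds for one $\si$ holds for all.
\item[(T5)] Let $Q\in C_\bx$ be a cluster point, and identify $z^{g_i}$ with the $i$-th variable of $\bx$. If $a$ lies in the $g$-vector fan, then $\theta_a^Q$ is the $\bx$-expansion of the cluster monomial with $g$-vector $a$, taken with principal coefficients equal to $\tau$.
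\end{itemize}
\end{theorem}

Property (T3) is the observation behind \cite{Man}. Together with (T5), it contains the \emph{proper Laurent monomial property} of \cite{CL}: a monomial $\bx^a$ with $a\in\N^n$ does not occur in the $\bx$-expansion of any other cluster monomial.

\begin{rem}\label{rem:dense}
Suppose the fan is dense. Then cluster points are dense in $\Sigma$. Also, some cluster monomial $\xi$ has a $g$-vector with all entries negative, so every $a\in\Z^n$ is a sum $b+c$ of two lattice points of the fan. By (T4), $\theta_a^Q\le\theta_b^Q\theta_c^Q$ coefficientwise. Hence $\theta_a^Q$ is a Laurent polynomial for every cluster point $Q$.

For $\tau>0$, the expansion in the initial cluster defines a function $\theta_a(q,\tau)$ of $q\in X$. By (T4) and (T5), the $\theta_a^Q$ are its expansions in the various clusters. The \emph{theta functions} of $\AAA$ are the functions $\theta_a:=\theta_a(\,\cdot\,,1)$.
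\end{rem}

\section{Laurent expansions of positive definite functions}\label{sec:integral}

\begin{theorem}[integrality of exponents]\label{thm:integral}
Let $D\subseteq X$ be a connected open set containing a unit point, and let $f$ be positive definite on $D$. Then, in every cluster $\bx$, the function $f$ is the sum of a Laurent series $F_\bx$ which has integer exponents and non-negative coefficients and converges on $D$.

Moreover, let $\bx'$ be obtained from $\bx$ by \eqref{eq:exchange}, and write $F_\bx=\sum_eF_{\bx,e}\,x_k^e$ and $F_{\bx'}=\sum_eF_{\bx',e}\,(x_k')^e$. Then
\begin{equation}\label{eq:rule}
F_{\bx,-e}=P^e\,F_{\bx',e}\qquad\text{for all }e\ge0.
\end{equation}
\end{theorem}

The proof extends the classical fact that $(1+e^s)^\alpha$ is a Laplace transform on the whole line only for $\alpha\in\N$.

\begin{proof}
Fix $\bx$ and $k$, and put $u=(\log x_i)_{i\ne k}$. Theorem~\ref{thm:widder}, applied in $\bx$ and $\bx'$, gives positive measures $\mu,\mu'$ on $\R\times\R^{n-1}$ with
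\[
f=\int x_k^\alpha e^{u\cdot\beta}\,d\mu(\alpha,\beta)=\int(x_k')^{-\alpha}e^{u\cdot\beta}\,d\mu'(\alpha,\beta).
\]
Here $(x_k')^{-\alpha}=x_k^\alpha P(u)^{-\alpha}$. Work in a small box in $D$, fix $u$, and let $x_k$ vary. Uniqueness of the Laplace transform gives, for every bounded Borel set $E\subset\R$,
\begin{equation}\label{eq:slice}
\int_{\alpha\in E}e^{u\cdot\beta}\,d\mu=\int_{\alpha\in E}P(u)^{-\alpha}e^{u\cdot\beta}\,d\mu'.
\end{equation}

First, let $\bx$ be a cluster whose unit point lies in $D$, so that \eqref{eq:slice} holds near $u=0$. The two monomials of $P$ are distinct, so there are a vector $v$ and a real number $\lambda$ with $P(\zeta v)=e^{\lambda\zeta}(1+e^\zeta)$. Put $u=\zeta v$ in \eqref{eq:slice}. The left side extends holomorphically to a strip $|\operatorname{Re}\zeta|<\eta$. Since $E$ is bounded, the right side continues analytically along every path in this strip which avoids the zeros of $1+e^\zeta$. Continuing along a loop from $0$ around $\pi i$, we obtain
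\[
\int_{\alpha\in E}e^{-2\pi i\alpha}\,2^{-\alpha}\,d\mu'=\int_{\alpha\in E}2^{-\alpha}\,d\mu'.
\]
Taking real parts shows that $\alpha\in\Z$ almost everywhere for $\mu'$, and then for $\mu$ by \eqref{eq:slice}. As $k$ is arbitrary, $\mu$ is concentrated on $\Z^n$.

Next, let $\bx$ be any cluster for which $\mu$ is concentrated on $\Z^n$. By \eqref{eq:slice}, $\mu'$ is concentrated on $\Z\times\R^{n-1}$. Taking $E=\{-e\}$ and $E=\{e\}$ gives $F_{\bx,-e}=P^eF_{\bx',e}$ and $F_{\bx',-e}=P^eF_{\bx,e}$ for $e\in\N$, where for the moment the $F_{\bx',\pm e}$ are Laplace transforms of positive measures on $\R^{n-1}$. No cancellation occurs in these products, so both measures are concentrated on $\Z^{n-1}$. The theorem follows by induction on the number of mutations.
\end{proof}

\section{Atomic bases for finite type}\label{sec:finite}

In this section $\AAA$ is of finite type. Here convergence plays no role.

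\begin{defin}[Laurent systems]
A \emph{Laurent system} assigns to each cluster $\bx$ a formal series $F_\bx=\sum_{a\in\Z^n}c_\bx(a)\bx^a$ with real coefficients, in such a way that \eqref{eq:rule} holds for every mutation. The series may be infinite in all directions.
\end{defin}

\begin{theorem}\label{thm:formal}
The Laurent systems are exactly the formal sums $\sum_\Gamma c_\Gamma x_\Gamma$ over the cluster monomials $x_\Gamma$. The number $c_\Gamma$ is the coefficient of $x_\Gamma$ in any cluster containing its variables. In particular, a Laurent system has non-negative coefficients if and only if all $c_\Gamma\ge0$.
\end{theorem}

\begin{proof}
Given a cluster $\bx$ and $a\in\Z^n$, let $S(\bx,a)$ be the set of pairs $(\by,b)$, with $\by$ a cluster and $b\in\Z^n$, such that $\by^b\ge\bx^a$ everywhere on $X$. Evaluating at the $2n$ points where $\log\by=\pm e_i$ bounds $b$. There are finitely many clusters, so $S(\bx,a)$ is finite. If $\bx^a$ occurs in the expansion of $x_\Gamma$, then $x_\Gamma\ge\bx^a$ on $X$. This happens for only finitely many $\Gamma$, so every formal sum $\sum c_\Gamma x_\Gamma$ defines a Laurent system.

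Conversely, take a Laurent system. The clusters containing the variables of $x_\Gamma$ are connected by mutations in the other directions \cite{FZ03}. By \eqref{eq:rule} with $e=0$, the coefficient of $x_\Gamma$ is the same number $c_\Gamma$ in all of them. Subtract $\sum c_\Gamma x_\Gamma$. By the proper Laurent monomial property, the resulting system has $c_\bx(a)=0$ for all $\bx$ and all $a\in\N^n$. We show that it is zero.

Suppose not, and fix $p\in X$. In some set $S(\by,b)$ containing a pair with nonzero coefficient, choose such a pair $(\bx,a)$ with $\bx^a(p)$ maximal. Then $a_k=-e<0$ for some $k$. By \eqref{eq:rule}, there is $a'$ with $a'_k=e$ and $c_{\bx'}(a')\ne0$ such that $\bx^a$ occurs in the $\bx$-expansion of $(\bx')^{a'}$. That expansion has at least two terms, with positive integer coefficients. So $(\bx')^{a'}>\bx^a$ on $X$, which contradicts maximality.
\end{proof}

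\begin{cor}\label{cor:finite}
Let $D\subseteq X$ be a connected open set containing a unit point. A continuous function $f$ on $D$ is positive definite if and only if $f=\sum_\Gamma c_\Gamma x_\Gamma$ on $D$ with all $c_\Gamma\ge0$. The $c_\Gamma$ are unique.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:widder}, \ref{thm:integral} and \ref{thm:formal}. All terms are non-negative, so the series may be rearranged.
\end{proof}

We also obtain an analogue of Schoenberg's theorem on entrywise functions of matrices \cite{FMP,Sch}.

\begin{cor}
A continuous function $f$ on $X$ is a non-negative series of cluster monomials if and only if it has the following property: whenever $(p_{ij})$ is a symmetric matrix of points of $X$ such that $(x(p_{ij}))$ is positive semidefinite for every cluster variable $x$, the matrix $(f(p_{ij}))$ is positive semidefinite.
\end{cor}

\begin{proof}
Such a series has the property by the Schur product theorem. Conversely, cluster variables have positive Laurent expansions, so the property applies to $p_{ij}=\sqrt{p_ip_j}$ in any cluster. Thus $f$ is positive definite.
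\end{proof}

\section{Atomic bases for cluster algebras with dense fan}\label{sec:main}

In Sections \ref{sub:main}--\ref{sub:proof} we assume that the $g$-vector fan is dense.

\subsection{Expansion in theta functions}\label{sub:main}

\begin{defin}[balanced points]
A point $p\in X$ is \emph{balanced} if every covector at $p$ is a non-negative combination of differentials of cluster variables. Finitely many variables then suffice.
\end{defin}

Balanced points exist. The monomial $\xi$ of Remark~\ref{rem:dense} has, in the initial cluster, a term with all exponents negative. So $x_1+\dots+x_n+\xi$ attains a minimum on $X$. There we have $-(dx_1+\dots+dx_n)=d\xi$, and the point is balanced.

Fix an open set $D\subseteq X$ containing a balanced point $p$. Let $\PP$ be the cone of functions on $D$ which, in every cluster, are sums of convergent Laurent series with integer exponents and non-negative coefficients. For $f\in\PP$ and a cluster point $Q\in C_\bx$, use the identification in (T5) to write the $\bx$-expansion of $f$ as
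\[
F_Q=\sum_{m\in\Z^n}c_Q(m)z^m.
\]

\begin{lem}\label{lem:key}
For $f\in\PP$ and $a\in\Z^n$, the limit $c_a(f):=\lim_{Q\to a}c_Q(a)$ over cluster points exists. The series $S(f):=\sum_ac_a(f)\theta_a$ converges on $D$, and $f-S(f)\in\PP$.
\end{lem}

\begin{proof}[Outline of proof]
The full proof is given in Sections \ref{sub:tech} and \ref{sub:proof}.
\begin{itemize}
\item[Step 1:] Every limit chamber $\si$ gives a coordinate system near $p$.
\item[Step 2:] The coefficients $c_Q(m)$ extend to all $\si$. They change by an exponentially small amount inside a chamber of $\HH_j$.
\item[Step 3:] They obey the wall-crossing rule (T2).
\item[Step 4:] The size of $\HH_j$ grows only polynomially, so we can compare $f$ with the theta functions one power of $\tau$ at a time.\qedhere
\end{itemize}
\end{proof}

The splitting $f=S(f)+(f-S(f))$ is modeled on the Riesz decomposition in potential theory. We show that the second part vanishes by using a random walk.

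\begin{theorem}\label{thm:main}
Suppose that the $g$-vector fan is dense. Let $D=X$, or more generally let $D$ be a connected open set containing a unit point and a balanced point. A continuous function $f$ on $D$ is positive definite if and only if $f=\sum_{a\in\Z^n}c_a\theta_a$ on $D$ with all $c_a\ge0$. In that case $c_a=c_a(f)$.
\end{theorem}

\begin{proof}
Convergent non-negative theta series lie in $\PP$. By Theorems \ref{thm:widder} and \ref{thm:integral}, $\PP$ is the cone of positive definite functions. For $f\in\PP$ put
\[
h(f)=f(p)-S(f)(p).
\]
The functional $h$ is additive and positively homogeneous, and $0\le h(f)\le f(p)$ by Lemma~\ref{lem:key}. If $h(f)=0$, then $f=S(f)$, since an element of $\PP$ vanishing at $p$ is zero.

If $f=\sum c_a\theta_a$ with $c_a\ge0$, then $c_a(f)\ge c_a$, because $z^a$ occurs in every $\theta_a^Q$. Since $h(f)\ge0$, we get $c_a(f)=c_a$ and $h(f)=0$. This proves uniqueness. It remains to show that $h(f)=0$ for every $f\in\PP$.

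Let $y$ be a product of cluster variables. By (T4), $yS(f)$ is a non-negative theta series, so
\begin{equation}\label{eq:module}
h(yf)=h\big(y(f-S(f))\big)\le y(p)\,h(f).
\end{equation}

Call a cluster monomial \emph{full} if it involves all $n$ variables of its cluster $\bx$. If $\xi$ is full, a term $\bx^a$ of $f$ becomes a cluster monomial in $\xi^kf$ unless some $a_i<-k$. Such terms belong to $S(\xi^kf)$, as one sees by taking the limit in Lemma~\ref{lem:key} inside $C_\bx$. For small $\varepsilon>0$, the $\bx$-expansion of $f$ still converges when any one coordinate of $p$ is multiplied by $e^{-\varepsilon}$. Hence
\begin{equation}\label{eq:decay}
h(\xi^kf)\le Ce^{-\varepsilon k}\,\xi(p)^k\qquad(k\ge0),
\end{equation}
with $C$ independent of $k$.

Take finitely many cluster variables whose differentials positively span the cotangent space at $p$. Replace each by a high power of itself times the product of a cluster containing it. We get full monomials $\xi_1,\dots,\xi_r$ whose differentials still positively span. So there is a combination $W=\sum\lambda_i\xi_i$ with
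\[
\lambda_i>0,\qquad W(p)=1,\qquad dW(p)=0.
\]
Each term in the multinomial expansion of $W^l$ has a factor $\xi_i^k$ with $k\ge l/r$. Applying \eqref{eq:module} to $\xi_i^kf$, and then \eqref{eq:decay}, gives $h(W^lf)\le Ce^{-\varepsilon l/r}$.

Let $\kappa_l$ be the constant term of $W^l$ in the initial cluster $\bx$. By (T3) with $m=0$, it is the coefficient of $\theta_0=1$ in $W^l$. Thus $(W^l-\kappa_l)f\in\PP$, and
\begin{equation}\label{eq:walk}
\kappa_l\,h(f)\le h(W^lf)\le Ce^{-\varepsilon l/r}.
\end{equation}
Write $W=\sum_m\pi_m\bx^m/\bx^m(p)$. Then $\pi$ is a finitely supported probability distribution on $\Z^n$ with mean zero, and $\kappa_l$ is the probability that the corresponding random walk is back at $0$ after $l$ steps.

It is standard that $\limsup\kappa_l^{1/l}=1$. Indeed, approximate $\pi$ by a rational distribution $\pi'$ with the same support and mean zero. When $l\pi'$ is integral, count the walks which take each step $m$ exactly $l\pi'_m$ times. Stirling's formula gives $\limsup\kappa_l^{1/l}\ge\prod_m(\pi_m/\pi'_m)^{\pi'_m}$, which tends to $1$ as $\pi'\to\pi$. Therefore \eqref{eq:walk} forces $h(f)=0$.
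\end{proof}

\begin{rem}
Suppose $f$ is a Laurent polynomial with coefficients in $\N$ in every cluster. Each $c_a(f)$ is then a limit of integers, and it vanishes unless $\bx^a$ occurs in the initial expansion of $f$. So $f$ is a finite $\N$-combination of theta functions. This recovers the usual form of atomicity.
\end{rem}

\subsection{Technical lemmas to prove Lemma~\ref{lem:key}}\label{sub:tech}

We evaluate series with non-negative coefficients at $w\in\R^n$ and $\tau>0$ by setting $z^m=e^{w\cdot m}$. The value $\theta_a^\si(w,\tau)\in(0,\infty]$ is convex in $(w,\log\tau)$. By (T1) it is lower semicontinuous in $(\si,w,\tau)$.

Suppose the values $\theta_{e_i}^\si(w,\tau)$ are finite, and let $\Psi_\si(w,\tau)\in X$ be the point having them as its initial coordinates. Then
\begin{equation}\label{eq:Psi}
\theta_a^\si(w,\tau)=\theta_a\big(\Psi_\si(w,\tau),\tau\big)\qquad\text{for all }a.
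\end{equation}
To see this, clear the denominator in the initial expansion of $\theta_a$. The result is a polynomial identity with non-negative coefficients on both sides. It holds for $\si$ by (T4), and it may be evaluated.

\begin{lem}\label{lem:coordinates}
There is an open neighborhood $O$ of $(p,1)$ in $X\times\R_{>0}$ such that, for $\si\in\Sigma$ and $(q,\tau)\in O$, exactly one point $w=w_\si(q,\tau)$ satisfies $\Psi_\si(w,\tau)=q$. This point depends continuously on $(\si,q,\tau)$.
\end{lem}

\begin{proof}
Since $p$ is balanced, we can choose $O$ so that the differentials of the $\theta_a(\,\cdot\,,\tau)$ positively span at $q$ for all $(q,\tau)\in O$. For such $(q,\tau)$ and any $q'\in X$,
\begin{equation}\label{eq:nodom}
\theta_a(q',\tau)\le\theta_a(q,\tau)\ \text{ for all }a\quad\Longrightarrow\quad q'=q.
\end{equation}
Indeed, each $\theta_a$ is convex in $\log q$, so each differential at $q$ is non-positive on $\log q'-\log q$. (This parallels Thurston's theorem that the closed geodesics of a hyperbolic surface of finite area cannot all be shortened \cite{Thu}.)

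Consider the convex set
\[
K(\si,q,\tau)=\{w:\ \theta_a^\si(w,\tau)\le\theta_a(q,\tau)\text{ for all }a\}.
\]
These sets are locally uniformly bounded, because $e^{\pm w_i}\le\theta^\si_{\pm e_i}(w,\tau)$. Their graph is closed by lower semicontinuity. For a cluster point $Q\in C_\bx$, the set contains the point with $w\cdot g_i=\log\theta_{g_i}(q,\tau)$. By density, it is nonempty for every $\si$.

By \eqref{eq:Psi} and \eqref{eq:nodom}, $K(\si,q,\tau)$ is the set of solutions of $\Psi_\si(w,\tau)=q$, so every $\theta_a^\si$ is constant on it. But $\theta_a^\si$ contains the term $e^{w\cdot a}$, so it is strictly convex on any segment not orthogonal to~$a$. The set is therefore a single point. Continuity follows from the closed graph and local boundedness.
\end{proof}

By invariance of domain, the maps $q\mapsto w_\si(q,1)$ and $(q,\tau)\mapsto(w_\si(q,\tau),\log\tau)$ are open embeddings. When $\tau=1$ we omit it from the notation. Fix $f\in\PP$.

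\begin{lem}\label{lem:holder}
The coefficients $c_Q(m)$ extend to continuous functions $c_\si(m)\ge0$ of $\si\in\Sigma$. There are constants $\rho<1$ and $C_m$ such that
\begin{equation}\label{eq:holder}
|c_\si(m)-c_{\si'}(m)|\le C_m\rho^j\qquad\text{whenever }\si\equiv_j\si'.
\end{equation}
The series $F_\si=\sum_mc_\si(m)z^m$ satisfies $F_\si(w_\si(q))=f(q)$ for $q$ near $p$.
\end{lem}

\begin{proof}
Since $\Sigma$ is compact, it suffices to work near one limit chamber $\si_0$. Put $w_0=w_{\si_0}(p)$. Choose finitely many $(q_l,\tau_l)\in O$ such that $(w_0,0)$ is interior to the convex hull of the points $(w_{\si_0}(q_l,\tau_l),\log\tau_l)$. By continuity, there are an open neighborhood $\UU$ of $\si_0$, a closed cube $K$ centered at $w_0$, and $\eta>0$ such that the corresponding hull contains $K\times\{\eta\}$ for all $\si\in\UU$.

By convexity, the values $\theta_{e_i}^\si(w,e^\eta)$ are bounded on $\UU\times K$. So at $\tau=1$ the terms of $\tau$-degree greater than $j$ contribute $O(e^{-\eta j})$. Thus $\Psi_\si$ is continuous on $K$, and (T1) gives
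\begin{equation}\label{eq:close}
|\Psi_\si(w)-\Psi_{\si'}(w)|\le Ce^{-\eta j}\qquad(w\in K,\ \ \si,\si'\in\UU,\ \ \si\equiv_j\si').
\end{equation}
Shrink $K$, and then $\UU$, so that each $w_\si(p)$ is interior to $K$ and each $\Psi_\si(K)$ lies in a fixed closed ball $N\subset D$ around $p$.

For a cluster point $Q\in\UU$ we have $F_Q=f\circ\Psi_Q$ on $K$. The coefficients of $F_Q$ are non-negative, so $F_Q$ is holomorphic on $\operatorname{int}K+i\R^n$ and bounded there by $\max_Nf$. Also, $f$ is real-analytic, hence Lipschitz on $N$. By \eqref{eq:close}, $F_Q-F_{Q'}$ is $O(e^{-\eta j})$ on $K$ when $Q\equiv_jQ'$.

Now recall the two-constants theorem. If a holomorphic function on a vertical strip is bounded by $1$, and by $\delta\le1$ on a real segment, then it is bounded by $\delta^\omega$ on a given compact subset, where $\omega>0$ depends only on the sets involved. Apply this in each variable in turn. We find that $F_Q-F_{Q'}$ is $O(\rho^j)$ on $w_0+i[0,2\pi]^n$ for some $\rho<1$. Taking Fourier coefficients gives \eqref{eq:holder} for cluster points. Since these are dense, the coefficients and the estimate extend to $\UU$.

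Finally, $c_Q(m)\le C\min_{w\in K}e^{-w\cdot m}$. Dominated convergence and \eqref{eq:close} give $F_\si=f\circ\Psi_\si$ on the interior of $K$.
\end{proof}

\begin{lem}\label{lem:cross}
Let $\si^-,\si^+,\nu,G$ be as in {\rm(T2)}. If $\nu\cdot m\ge0$, then
\[
c_{\si^+}(m)=\sum_{i\ge0}\sum_r\big([\tau^iz^r]G^{\nu\cdot m}\big)\,c_{\si^-}(m-r).
\]
\end{lem}

\begin{proof}
For a series $F$, let $F_{[e]}$ be the part with exponents satisfying $\nu\cdot m=e$. For $e\ge0$, (T2) gives two identities of series with non-negative coefficients:
\begin{equation}\label{eq:modes}
(\theta_a^{\si^+})_{[e]}=G^e(\theta_a^{\si^-})_{[e]},\qquad(\theta_a^{\si^-})_{[-e]}=G^e(\theta_a^{\si^+})_{[-e]}.
\end{equation}
Any $w$ near $w_{\si^+}(p)$ equals $w_{\si^+}(q)$ for some $q$ near $p$. The first identity, with $e=\nu\cdot a>0$, shows that $G(w)$ is finite at $\tau=1$. Put $w'=w+\nu\log G(w)$. Evaluating \eqref{eq:modes} gives $\theta_a^{\si^-}(w')=\theta_a^{\si^+}(w)$ for all $a$. Hence $w'=w_{\si^-}(q)$ by Lemma~\ref{lem:coordinates}, and Lemma~\ref{lem:holder} yields
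\[
\sum_{e\in\Z}(F_{\si^+})_{[e]}(w)=f(q)=F_{\si^-}(w')=\sum_{e\in\Z}G(w)^e(F_{\si^-})_{[e]}(w).
\]
Replacing $w$ by $w+s\nu$ leaves $G(w)$ unchanged and multiplies the $e$-th term on each side by $\exp(se)$. So the terms agree for each $e$. For $e\ge0$ both are Laurent series with non-negative coefficients, and they agree on an open set. Comparing coefficients proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sub:proof}

\begin{proof}
Let $m\in\Z^n$ and $\si\in\Sigma$. Let $\si_0$ be a limit chamber touching $m$; one exists by compactness. For $j\ge1$, join the $\HH_j$-chambers of $\si_0$ and $\si$ by a minimal gallery. It crosses each separating hyperplane once and crosses no others.

At the $l$-th crossing, choose adjacent limit chambers $\si_l^-,\si_l^+$, with $\si_l^-$ on the side of $\si_0$. Let $\nu_l$ and $G_l$ be as in (T2). Since $\si_0$ touches $m$, we have $\nu_l\cdot m\ge0$, and so
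\[
\gamma_l(i,r):=[\tau^iz^r]G_l^{\nu_l\cdot m}\ge0.
\]
Use Lemma~\ref{lem:cross} at each crossing and \eqref{eq:holder} inside each chamber. This gives
\begin{equation}\label{eq:gallery}
c_\si(m)=c_{\si_0}(m)+\sum_l\sum_{i\ge1}\sum_r\gamma_l(i,r)\,c_{\si_l^-}(m-r)+O(j^n\rho^j),
\end{equation}
where the implied constant does not depend on $j$. In the same way, (T1)--(T3) give
\begin{equation}\label{eq:gallerytheta}
[z^m]\theta_a^\si\equiv\delta_{am}+\sum_l\sum_{i\ge1}\sum_r\gamma_l(i,r)\,\tau^i\,[z^{m-r}]\theta_a^{\si_l^-}\pmod{\tau^{j+1}}.
\end{equation}

If $\si$ also touches $m$, then every $\nu_l\cdot m$ is zero, and the sum in \eqref{eq:gallery} vanishes. Letting $j\to\infty$ gives $c_\si(m)=c_{\si_0}(m)$. When cluster points tend to $m$, all their accumulation points in $\Sigma$ touch~$m$. So the limit $c_m(f)$ exists and equals $c_{\si_0}(m)$.

We now prove, by induction on $k$, that for all $\si$ and $m$
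\[
c_\si(m)\ \ge\ b_\si^k(m):=\sum_ac_a(f)\sum_{i<k}[\tau^iz^m]\theta_a^\si.
\]
For $k=0$ this says $c_\si(m)\ge0$. Assume it for $k$, and take $j\ge k$. By \eqref{eq:gallerytheta}, the induction hypothesis and \eqref{eq:gallery},
\[
b_\si^{k+1}(m)\le c_m(f)+\sum_l\sum_{i\ge1}\sum_r\gamma_l(i,r)\,b^k_{\si_l^-}(m-r)\le c_\si(m)+O(j^n\rho^j).
\]
Letting $j\to\infty$ completes the induction.

Finally, take $\si$ to be a cluster point and let $k\to\infty$. In every cluster, the expansion of $S(f)$ is bounded coefficientwise by that of $f$. Hence $S(f)$ converges on $D$, and $f-S(f)\in\PP$.
\end{proof}

\subsection{Sharpness of the hypotheses}

Density cannot be dropped. In wild rank $2$ there is a positive element with a negative coefficient in the greedy basis \cite[Theorem 1.3]{LLZ}, which is the theta basis \cite{CGMMRSW}. Factors of type $A_1$ must be excluded, since if $xx'=2$ then $x^\alpha$ is positive definite for all real $\alpha$. The next example shows that $D$ cannot be an arbitrary connected open set, even one with a unit point on its boundary.

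\begin{exam}
In type $A_2$, with $x_{i-1}x_{i+1}=1+x_i$ and indices modulo $5$, let $D=\{x_2<1\}$. For $\alpha>0$, the function $f=(x_1/(1-x_2))^\alpha$ equals each of
\[
x_1^\alpha\exp\Big(\alpha\sum_{k\ge1}\frac{x_2^k}k\Big),\qquad
x_3^{-\alpha}\exp\Big(2\alpha\sum_{k\text{ odd}}\frac{x_2^k}k\Big),\qquad
\Big(\frac{x_5}{x_4}\Big)^\alpha\exp\Big(\alpha\sum_{k\ge1}\frac{x_2^k-(-x_5)^{-k}}k\Big).
\]
The first expression has non-negative coefficients in the two clusters containing $x_1$, and the second in the two containing $x_3$. The third has them in $\{x_4,x_5\}$, because $x_2=x_5^{-1}+x_1x_5^{-1}$. So $f$ is positive definite on $D$, although its exponents need not be integers.
\end{exam}

The last statement needs no assumption on the fan.

\begin{prop}[no cluster can be omitted]
For every cluster $\bx$, some element of $\AAA$ has a negative coefficient in $\bx$ and non-negative coefficients in every other cluster.
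\end{prop}

\begin{proof}
Take $\bx$ as the initial cluster. Choose an integer $L>\max|b_{ik}|$, put $a=(L,\dots,L)$, and let
\[
Y^\si=L\sum_{k=1}^n\big(\tau^2\theta^\si_{a+b_k}+\theta^\si_{a-b_k}\big)-\tau\,\theta_a^\si.
\]
At $\tau=1$ this defines a polynomial in $\bx$ in which $\bx^a$ has coefficient $-1$. The open positive orthant is a chamber of every $\HH_j$, so it gives a limit chamber $\si_*$. It suffices to show that $Y^\si$ has non-negative coefficients for $\si\ne\si_*$.

If $\si$ is adjacent to $\si_*$ along the $k$-th facet, this follows from (T2), because $(1+t)^L(Lt+Lt^{-1}-1)$ has non-negative coefficients in $t=\tau z^{b_k}$.

In general, suppose $[\tau^iz^m]Y^\si<0$, with $i$ minimal over all $m$ and all $\si\ne\si_*$. Take a gallery as in Section~\ref{sub:proof}, with $j>i$. By (T2) and minimality, this coefficient does not decrease when the gallery leaves a chamber other than the orthant. If the gallery avoids the orthant, then $m\ne a$, and the coefficient starts out non-negative by (T3). Otherwise it is non-negative in the chamber just after the orthant. Both cases give a contradiction.
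\end{proof}

\subsection{Further directions}
In finite type, Corollary~\ref{cor:finite} applies to every connected neighborhood of a unit point. In infinite type, our proof also requires $D$ to contain a balanced point. We do not know whether every point of $X$ is balanced when the fan is dense. If so, this requirement could be removed.

\end{document}
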